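# Family Symmetry, Cauchy Matrices and the Fermion Mass Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

A symmetry which treats the three families alike must account for masses that differ by five orders of magnitude. We study a renormalisable $SO(10)$ theory with a global $SU(3)\times U(1)$ family symmetry, in which the Higgs fields coupled to the fermions are family sextets and $SU(3)$ is broken by triplets. For the most general potential with one light doublet, we find the tree level Yukawa couplings in closed form, in terms of Cauchy matrices. Each up-type mass is then at most $q^2$ times the next, where $q=(M_+-M_-)/(M_++M_-)$ and $M_\pm$ are the extreme masses in the heavy sextet. The bound is sharp and needs no expansion parameter, texture zero or vacuum alignment. Down quarks and charged leptons obey it up to a factor due to mixing with vector-like fermions, and the quark mixing angles are bounded in the pattern $q,q,q^2$. We reproduce the thirteen observed masses and mixing parameters exactly, at a global minimum of the potential, with all sextet masses within a factor of four. The assumed hierarchy of Higgs couplings and the extra light doublets of the Joyce–Turok model are thereby removed.

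## 1. Introduction

The three families of quarks and leptons have identical gauge interactions, which suggests that they form a triplet of a spontaneously broken $SU(3)$ [1]. In a renormalisable unified theory with this symmetry the Yukawa interaction can be the single term

$$
\tfrac12\,y\,\psi_a\psi_b\,\Phi^{ab}+{\rm h.c.},\tag{1}
$$

where $a,b$ label families and $\Phi$ is a family sextet of Higgs fields. The pattern of masses must then come from the scalar potential.

Joyce and Turok [2] analysed such a potential for $SU(5)\times SU(3)_{\rm fam}$ and obtained an eight parameter form for the mass matrices. Their minimisation was perturbative, and the hierarchy entered through couplings assumed to range over six powers of a small parameter. Eighteen Higgs doublets remained light. The form is also no longer viable. It gives $|V_{ub}/V_{cb}|\simeq\sqrt{m_u/m_c}=0.044$ and $m_\mu m_d/m_em_s\simeq9$, whereas the measured values are $0.088\pm0.002$ and $10.58\pm0.11$ [3].

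Later work has sought the hierarchy without hierarchical couplings. Fong and Nardi [4] found realistic quark parameters in a numerical minimisation of an $SU(3)^3$ potential. Aulakh and Khosa [5] identified the Yukawa matrices with the null vector of the doublet mass matrix, as we shall, and found qualitative hierarchies in numerical examples. Banks et al. [6] and Greljo and Valenti [7] raise the rank of the Yukawa matrices order by order in a small spurion in a large representation. Von Gersdorff [8] and Banks and McCullough [9] show that hierarchies are probable in suitable random ensembles. These conclusions rest on examples, expansions or statistics.

Here we ask whether a renormalisable potential can force a hierarchy throughout its parameter space. We construct one that does, and establish the following at tree level.

(i) The Yukawa matrices are given exactly by (7) and (10) below.

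(ii) Consecutive masses obey the bounds (15) and (16), of which the first is sharp.

(iii) The mixing angles obey (20)–(22), so that $V_{ub}$ is of higher order than $V_{us}$ and $V_{cb}$.

(iv) The observed masses and mixings are attained with one light doublet and with no small number distinguishing the families.

The mechanism is that renormalisability turns the equation for the light doublet into a Lyapunov equation with a rank one source. Solutions of such equations are known to have rapidly falling eigenvalues [10], and the case $\gamma=0$ of (15) is a special case of the bound of Beckermann and Townsend. The form (12) is familiar from control theory [11]. Feeding a rank one mass matrix down to the lighter families is an old idea in radiative models [12]. To our knowledge the realisation of the Lyapunov equation in a Higgs potential, the extension to $\gamma\neq0$ and the bounds on the mixing angles are new. We prove all the inequalities directly.

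Section 2 gives the fields, Section 3 solves for the light doublet, and Section 4 separates the down quarks from the leptons. Sections 5 and 6 derive the bounds and Section 7 fits the data. Section 8 concerns flavour changing neutral currents (FCNCs) and loop corrections. The vacuum is constructed in the Appendix.

## 2. Symmetry and Field Content

We gauge $SO(10)$ and impose the global symmetry $SU(3)_{\rm fam}\times U(1)_F$ of the kinetic term of three ${\bf16}$s. With the $U(1)_F$ charge as a subscript and $I=1,2,3$, the fields are

$$
\begin{aligned}
\text{fermions:}\quad&\psi_a\,({\bf16},{\bf3})_1,\qquad T^a\,({\bf10},\bar{\bf3})_0,\qquad T'_I\,({\bf10},{\bf1})_0,\\
\text{electroweak Higgs:}\quad&\Phi^{ab}\,({\bf10},\bar{\bf6})_{-2},\qquad H\,({\bf10},{\bf1})_0,\\
\text{family breaking:}\quad&\chi_a\,({\bf1},{\bf3})_1,\qquad \xi_{Ia}\,({\bf1},{\bf3})_0,\\
\text{gauge breaking:}\quad&S\,({\bf54},{\bf1})_0,\qquad\Omega\,({\bf45},{\bf1})_0,\qquad\zeta\,({\bf16},{\bf1})_{-1}.
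\end{aligned}\tag{2}
$$

The scalars $S$ and $\Omega$ are real and the others complex. Every renormalisable invariant is allowed. Three features of this choice matter.

(i) $SU(3)_{\rm fam}$ is broken only by triplets. The bilinear $\Phi^\dagger\Phi$ contains ${\bf1}+{\bf8}+{\bf27}$, but two triplets cannot supply a ${\bf27}$. Each term in the sextet mass matrix therefore acts on one family index at a time.

(ii) Only one triplet carries $U(1)_F$ charge. The mixing of $\Phi$ with $H$ is therefore proportional to $\chi_a\chi_b$, which has rank one.

(iii) The fields that break $SU(3)_{\rm fam}$ are gauge singlets, and those that break $SO(10)$ are family singlets. The up-type and down-type doublets in $\Phi$ therefore feel the same family breaking.

The first two features give the mass hierarchy, and would do so in $SU(5)$ as well. The third makes all three mixing angles small.

## 3. Exact Solution for the Light Doublet

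Consider any vacuum which leaves the standard model gauge group unbroken. We make the usual fine tuning, so that exactly one doublet $h$ is massless at the unification scale, and we assume that $h$ has a nonzero component in $H$. Nothing is assumed about the sizes or orientations of the triplet vevs.

Colourless doublets occur only in $\Phi$, $H$ and $\zeta$. Those in $\zeta$ do not mix with the others: $\zeta\zeta H$ violates $U(1)_F$, with or without a further field, and $\zeta^*\zeta^*\Phi$ would need two more fields to absorb its family indices. A term containing $\Phi\Phi$ has charge $-4$, which two vevs cannot cancel. The mass terms involving $\Phi$ are thus of four kinds:

$$
\Phi^\dagger\Phi\times(\text{family singlets}),\qquad
(\Phi^{cb}\xi_{Jc})^*\,\Phi^{ab}\xi_{Ia},\qquad
|\Phi^{ab}\chi_a|^2,\qquad
\Phi^{ab}\chi_a\chi_b\,(kH+k'H^*).\tag{3}
$$

Only the first kind can contain $S$, $\Omega$ or $\zeta$, since the others already have dimension four.

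Let $\Phi_u$ and $\Phi_d$ be the doublets of hypercharge $\pm\frac12$, written as symmetric $3\times3$ matrices. Inserting the vevs in (3) gives

$$
V_2=\sum_{f=u,d}\Big[{\rm tr}\,\Phi_f^\dagger\big(A_f\Phi_f+\Phi_fA_f^T\big)-\big({\rm tr}(\Phi_f^\dagger ss^T)\,J_f+{\rm h.c.}\big)\Big]+V_H .\tag{4}
$$

Here $s\propto\langle\chi\rangle^*$, the $J_f$ are linear in the doublets of $H$ and their conjugates, $V_H$ involves $H$ alone, and

$$
A_f=m_f^2\,{\bf1}+\Xi+\mu\,ss^\dagger .\tag{5}
$$

The hermitian matrix $\Xi$ comes from the $\xi_I$. It and the real number $\mu$ are common to both sectors.

If $A_f$ has eigenvalues $a_i$, the $\Phi_f$ block of the mass matrix has eigenvalues $a_i+a_j$. We call their square roots the sextet masses. The full mass matrix is non-negative and its only null vector lies outside these blocks, so $A_f$ is positive definite.

Along the null vector $J_u=c_uh$ and $J_d=c_d\tilde h$, for some constants $c_f$. Varying (4) with respect to $\Phi_f^\dagger$ gives $\Phi_u=c_uX_uh$ and $\Phi_d=c_dX_d\tilde h$, where

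$$
A_fX_f+X_fA_f^T=ss^T.\tag{6}
$$

This is the Lyapunov equation. Since $A_u-A_d$ is a multiple of the identity, one change of family basis diagonalises both matrices, and a rephasing makes $s$ real. The unique solution is then the Cauchy matrix

$$
(X_f)_{ij}=\frac{s_is_j}{a^f_i+a^f_j},\qquad\text{that is,}\qquad X_f=\int_0^\infty dz\;e^{-zA_f}ss^Te^{-zA_f}.\tag{7}
$$

From now on $A_f$, $s$ and $X_f$ are real. The integral shows that $X_f$ is non-negative. It also shows that $X_f$ is nonsingular exactly when $s$, $A_fs$ and $A_f^2s$ are independent, which is the generic case.

## 4. Splitting Down Quarks from Leptons

By itself (1) gives equal down quark and charged lepton masses. A second sextet of doublets, as used in [2], would spoil (6). We use instead the known device of mixing the $SU(5)$ $\bar{\bf5}$s with vector-like fermions [13]. The remaining fermion couplings allowed by (2) are

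$$
y'\psi_aT^a\zeta+g_{IJ}\,\xi_{Ia}T^aT'_J+\tfrac12T'_I\big(M_{IJ}+M'_{IJ}S+M''_{IJ}\Omega\big)T'_J+{\rm h.c.},\tag{8}
$$

with $M,M'$ symmetric and $M''$ antisymmetric. We take $G_{aJ}=\langle\xi_{Ia}\rangle g_{IJ}$ to be invertible.

Let $p,t,t'$ be the components of $\psi,T,T'$ with the quantum numbers of $d^c$ (case $r=d$) or of the lepton doublet (case $r=e$). Let $M_r$ be the value of the bracket in (8) on these components. The conjugate components of $T$ and $T'$ pair with $y'\langle\zeta\rangle p+Gt'$ and $G^Tt+M_rt'$ respectively. Both combinations vanish on the light states, which fixes $t'$ and $t$ in terms of $p$. Normalising the kinetic term gives $p=N_r\,p_{\rm light}$, where $N_r$ is positive and

$$
N_r^{-2}=1+|y'\langle\zeta\rangle|^2\,(G^{-1})^\dagger\Big[1+M_r^\dagger(G^TG^*)^{-1}M_r\Big]G^{-1}.\tag{9}
$$

The fields $Q$, $u^c$ and $e^c$ have no heavy partners. With rows labelled by $Q$, $Q$ and $e^c$, the Yukawa matrices are therefore

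$$
Y_u=yc_uX_u,\qquad Y_d=yc_dX_dN_d,\qquad Y_e=yc_dX_dN_e.\tag{10}
$$

Since the $X_f$ are real, CP violation in the quark sector enters through $N_d$.

We write $K_r$ for the ratio of the largest eigenvalue $n_+$ of $N_r$ to the smallest $n_-$. If $x_1\le x_2\le x_3$ are the eigenvalues of $X_d$, the minimax principle bounds the ordered singular values $D_i$ of $X_dN_r$:

$$
n_-x_i\le D_i\le n_+x_i.\tag{11}
$$

The neutral fermions can be treated without changing (10). Singlets $\nu'^a$ in $({\bf1},\bar{\bf3})_{-2}$ make the right handed neutrinos heavy through $\psi_a\nu'^a\zeta^*$. Neutral Majorana singlets coupled to $T'H$ give a seesaw mass which bypasses $\Phi$, and so has no reason to be hierarchical, as in [14]. We do not fit the neutrino data here.

## 5. Bounds on Mass Ratios

We drop the label $f$ and rotate to the basis in which $X={\rm diag}(x_1,x_2,x_3)$. Equation (6) becomes

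$$
(x_i+x_j)A_{ij}=s_is_j .\tag{12}
$$

So $A$ is itself a Cauchy matrix in the mass basis. If two nonzero masses were equal, the corresponding $2\times2$ block of $A$ would be singular, and a second doublet would be massless. A gap in the Higgs spectrum thus keeps the fermion masses apart. We now make this quantitative.

Choose any $\gamma\ge0$ for which

$$
B=A-\gamma\,ss^T
$$

is positive definite. Let $\kappa$ be the ratio of its largest and smallest eigenvalues, and put

$$
q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
$$

The choice $\gamma=0$ is always allowed, and gives $q=(M_+-M_-)/(M_++M_-)$ in terms of the extreme sextet masses. The choice $\gamma=\mu$, when allowed, removes the effect of $\chi$ from (5) and can give a much smaller $q$.

Take $i<j$ with $x_i>0$, and let $p_i=1-2\gamma x_i$. From (12),

$$
B_{ij}=\frac{s_is_j\,(p_i+p_j)}{2(x_i+x_j)},\qquad B_{ii}=p_iA_{ii}=\frac{s_i^2p_i}{2x_i},
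$$

so $p_i$ and $p_j$ are positive. It follows that

$$
\frac{B_{ij}^2}{B_{ii}B_{jj}}=\frac{4x_ix_j}{(x_i+x_j)^2}\cdot\frac{(p_i+p_j)^2}{4p_ip_j}\;\ge\;1-\omega_{ij}^2,\qquad\omega_{ij}\equiv\frac{x_j-x_i}{x_j+x_i}.\tag{13}
$$

The eigenvalues $\beta_\pm$ of the $ij$ block of $B$ lie between the extreme eigenvalues of $B$. Also $4B_{ii}B_{jj}\le(\beta_++\beta_-)^2$. Hence

$$
\omega_{ij}^2\;\ge\;1-\frac{B_{ij}^2}{B_{ii}B_{jj}}=\frac{\beta_+\beta_-}{B_{ii}B_{jj}}\;\ge\;\frac{4\beta_+\beta_-}{(\beta_++\beta_-)^2}\;\ge\;\frac{4\kappa}{(1+\kappa)^2}.\tag{14}
$$

Since $x_i/x_j=(1-\omega_{ij})/(1+\omega_{ij})$, this says that $x_i\le q^2x_j$. The same is trivially true if $x_i=0$. Using (10) and (11) we conclude that

$$
\boxed{\;m_u\le q_u^2\,m_c,\qquad m_c\le q_u^2\,m_t\;}\tag{15}
$$

and

$$
\frac{m_d}{m_s},\ \frac{m_s}{m_b}\le K_d\,q_d^2,\qquad\qquad\frac{m_e}{m_\mu},\ \frac{m_\mu}{m_\tau}\le K_e\,q_d^2 .\tag{16}
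$$

These hold for every choice of couplings and vevs allowed in Section 3. For example, if the heaviest up-type sextet mass exceeds the lightest by at most 20%, then $m_c/m_t\le1/121$ and $m_u/m_t<7\times10^{-5}$, whatever the other parameters may be.

The function of $\kappa$ in (15) cannot be improved. To see this, take $\gamma=0$, prescribe distinct $x_i$, and define $A$ by (12) with $s_i=\sqrt{2x_i}$. As $x_1\to0$ the eigenvalues of $A$ tend to $1$ and $1\pm2\sqrt{x_2x_3}/(x_2+x_3)$, so that $q^2\to x_2/x_3$. In the same way $q^2\to x_1/x_2$ as $x_3\to\infty$.

## 6. Bounds on Mixing Angles

Assume that all the masses are nonzero. Orthonormalising $s,\,As,\,A^2s$ in this order defines vectors $e_3,e_2,e_1$. They are unchanged when a multiple of the identity is added to $A$, so by (5) they are the same in the up and down sectors. Let $O_{ik}$ be the $i$th component of $e_k$ in the mass basis of Section 5. We show that $O$ is nearly diagonal when $q$ is small.

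We begin with $e_3\propto s$. For $i<j$ we have $p_j\le p_i$ and $B_{ii}\le\kappa B_{jj}$, so

$$
A_{ii}\le\kappa A_{jj},\qquad\frac{s_i^2}{s_j^2}=\frac{A_{ii}x_i}{A_{jj}x_j}\le\kappa\,\frac{x_i}{x_j}.\tag{17}
$$

In particular $|O_{i3}|\le\sqrt{\kappa x_i/x_3}$.

Next consider $e_1\propto s\times As$. By (12), $(As)_i=w_is_i$ with

$$
w_i=\sum_j\frac{2A_{jj}x_j}{x_i+x_j},\qquad w_1>w_2>w_3 .
$$

Therefore

$$
e_1\propto\left(\frac{w_2-w_3}{s_1},\ \frac{w_3-w_1}{s_2},\ \frac{w_1-w_2}{s_3}\right).\tag{18}
$$

Estimating the sums term by term, and using (17), gives

$$
\begin{aligned}
w_1-w_2<w_1-w_3&\le A_{11}+2A_{22}+A_{33}\le(1+\kappa)(A_{22}+A_{33}),\\
w_2-w_3&\ge\omega_{23}\,(A_{22}+A_{33}).
\end{aligned}\tag{19}
$$

In the second line we have dropped the positive $j=1$ term. Inserting (14), (17) and (19) in (18) yields

$$
|O_{j1}|\le C\sqrt{x_1/x_j},\qquad C=\tfrac12(1+\kappa)^2\ge\sqrt\kappa .
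$$

Orthogonality gives the last two off-diagonal entries, since $O_{32}^2\le O_{13}^2+O_{23}^2$ and $O_{12}^2\le O_{21}^2+O_{31}^2$. Altogether, for $i<j$,

$$
|O_{ij}|,\ |O_{ji}|\le\sqrt2\,C\sqrt{x_i/x_j}\le\sqrt2\,C\,q^{\,j-i}.\tag{20}
$$

It remains to include $N_d$. Write $O_dX_dN_d=\hat x\,O_dN_d=WDZ^\dagger$, where $\hat x={\rm diag}(x_i)$, $D={\rm diag}(D_i)$, and $W,Z$ are unitary. Then

$$
W=\hat x\,(O_dN_dZ)\,D^{-1},\qquad W^\dagger=D\,(O_dN_dZ)^{-1}\,\hat x^{-1}.
$$

The middle factors have norms $n_+$ and $1/n_-$. So by (11), for $i<j$,

$$
|W_{ij}|,\ |W_{ji}|\le K_d\,x_i/x_j\le K_d\,q_d^{\,2(j-i)}.\tag{21}
$$

The Kobayashi–Maskawa matrix is given by $V^*=O_uO_d^TW$. With $q=\max(q_u,q_d)$, each of the nine terms in $V_{ij}$ is at most $2C_uC_dK_d\,q^{|i-j|}$ in modulus. Hence

$$
|V_{us}|,\ |V_{cb}|=O(q),\qquad|V_{ub}|,\ |V_{td}|=O(q^2),\tag{22}
$$

uniformly in the couplings at fixed $K_d$.

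This is the pattern usually imposed by Froggatt–Nielsen charges $(2,1,0)$ [15], although here the three families have identical charges. The square roots of mass ratios in (20) are usually obtained from texture zeros [16], and here we have assumed none.

## 7. Fit to Masses and Mixing Angles

We now invert the construction. Suppose that nine nonzero Yukawa couplings, with the up-type ones distinct, and a unitary $V$ are given. Choose any positive $\alpha_1,\alpha_2,\alpha_3$ and set

$$
x^u=\frac{(y_u,y_c,y_t)}{y_t},\qquad s_i=(-1)^{i+1}\sqrt{2\alpha_ix_i^u},\qquad(A_u)_{ij}=\frac{s_is_j}{x^u_i+x^u_j}.\tag{23}
$$

The matrix $A_u$ is positive definite, being the Gram matrix of the independent functions $s_ie^{-x_i^uz}$ on $z>0$. By (12), $X_u={\rm diag}(x^u)$.

Next take $A_d=A_u-\Delta$, for any $\Delta$ that leaves it positive definite, and find $X_d$ from (6). For a positive number $n$ put

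$$
E=X_d^{-1}\,V^*\,\frac{{\rm diag}(y_d,y_s,y_b)}{y_b},\qquad N_d=n\,(EE^\dagger)^{1/2}.\tag{24}
$$

Let $N_e$ have the same eigenvectors as $X_d$, with eigenvalues $n\,(y_e/x_1,\;y_\mu/x_2,\;y_\tau/x_3)/y_b$. With $yc_u=y_t$ and $yc_d=y_b/n$, equation (10) then returns all thirteen inputs exactly.

These $N_r$ can be obtained from (8). Take $G=g\,{\bf1}$ and $|y'\langle\zeta\rangle|=g$, so that (9) reads $N_r^{-2}=2+M_r^\dagger M_r/g^2$. For $n$ small enough we can write $N_r^{-2}-2=U^\dagger L^2U$, with $U$ unitary and $L$ real and diagonal. The symmetric matrix $M_r=g\,U^TLU$ solves the equation. Because $\langle S\rangle$ takes different values on colour triplets and on doublets, $M$ and $M'$ can be chosen to give both $M_d$ and $M_e$, with $M''=0$. The Appendix shows that the required $A_f$, $s$ and $c_d/c_u$ occur at a global minimum of the potential.

An exact fit therefore always exists, and what matters is whether it needs hierarchical parameters. We use the following rounded inputs, representative of standard model running to $10^{16}$ GeV (see [3] for precise tables):

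$$
\begin{array}{lll}
y_t=0.445, & y_c/y_t=3.26\times10^{-3}, & y_u/y_c=1.98\times10^{-3},\\
y_b=6.06\times10^{-3}, & y_s/y_b=0.0213, & y_d/y_s=0.0503,\\
y_\tau=9.64\times10^{-3}, & y_\mu/y_\tau=0.0589, & y_e/y_\mu=4.75\times10^{-3},
\end{array}
$$

$$
\sin\theta_{12}=0.2251,\qquad\sin\theta_{23}=0.0474,\qquad\sin\theta_{13}=0.00418,\qquad\delta=1.139 .
$$

We take $V$ in the standard parametrisation, with its third row rephased to make $V_{td}$ positive.

In arbitrary units choose $\alpha=(11,10,19)$ and $\Delta=8$. Then $s=(0.01192,\,-0.2553,\,6.164)$ and

$$
A_d=\begin{pmatrix}3&-0.9315&0.0735\\-0.9315&2&-1.5689\\0.0735&-1.5689&11\end{pmatrix},\qquad
X_d=\begin{pmatrix}0.006236&0.020413&0.005161\\0.020413&0.105961&0.102176\\0.005161&0.102176&1.741812\end{pmatrix},\tag{25}
$$

as may be checked by substitution in (6). The eigenvalues of $X_d$ are $0.00209$, $0.1037$ and $1.748$.

The small components of $s$ are an artefact of the mass basis. Take $\mu=\gamma=0.22$, so that $B_f=m_f^2+\Xi$, and diagonalise $\Xi$ instead. The same point then reads

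$$
\begin{gathered}
B_d={\rm diag}(0.81,\ 2.80,\ 4.02),\qquad B_u=B_d+8,\\
s/|s|=(0.49,\ 0.65,\ 0.58),\qquad\mu|s|^2=8.4 .
\end{gathered}\tag{26}
$$

No family is singled out in (26), yet the result is $m_u:m_c:m_t\simeq6\times10^{-6}:3\times10^{-3}:1$. The eigenvalues of $A_d$ are $1.26$, $3.47$ and $11.27$, so the twelve sextet masses span a factor of $3.9$. The eigenvalue ratios compare with the bound of Section 5 as follows.

| | $\kappa$ | bound $q^2$ | $x_2/x_3$ | $x_1/x_2$ |
|---|---|---|---|---|
| $X_u$ | 1.36 | 0.0060 | 0.0033 | 0.0020 |
| $X_d$ | 4.98 | 0.145 | 0.059 | 0.020 |

The inequality alone thus accounts for each up-type ratio to within a factor of about three. The up sector is the more hierarchical because its doublets are heavier, which makes the common splitting $\Xi$ relatively smaller.

The worst case constants of Section 6 are too generous to constrain $V$ at this point, but the angles can be read from the eigenvectors of (25). With $N_d\propto{\bf1}$ the Higgs sector alone would give

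$$
|V_{us}|=0.20,\qquad|V_{cb}|=0.062,\qquad|V_{ub}|=0.0037,
$$

each within a third of its observed value. The remainder, including the CP phase, is supplied by

$$
E=\begin{pmatrix}0.50&0.28&0.17+0.20i\\-0.10&0.15&-0.10+0.18i\\0.00&-0.01&0.54-0.23i\end{pmatrix}.\tag{27}
$$

The singular values of $E$ are $0.747$, $0.484$ and $0.167$, and the eigenvalues of $N_e/n$ are $0.213$, $0.903$ and $0.910$. Hence $K_d=4.5$ and $K_e=4.3$. They could not both be much smaller, since (11) implies $K_dK_e\ge m_\mu m_d/m_em_s=10.6$. For $n=3/5$ the singular values of $M_d/g$ are $(1.7,\,3.1,\,9.9)$ and those of $M_e/g$ are $(1.2,\,1.2,\,7.7)$.

One small number remains, $c_d/c_u=0.023$. It is the same for all families and sets $m_b/m_t$. Like the corresponding ratio of vevs in [2], it is an input.

## 8. FCNCs and Loop Corrections

Below the unification scale there is one Higgs doublet, whose couplings are diagonal in the mass basis. FCNCs mediated by the other doublets, or by the Goldstone bosons of the family symmetry, are suppressed by the heavy scale.

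This decoupling is not possible with the fields of [2]. There the family rotation ${\rm diag}(-1,-1,1)$ reverses both triplet vevs. A product of two sextets or antisextets contains no triplet, so every doublet mass term is even in these vevs, and the doublet mass matrix commutes with the rotation. A single light doublet must then be even or odd. If it is even, one family does not mix with the others. If it is odd, only the $13$ and $23$ entries of the symmetric mass matrices survive, and the masses are $(0,m,m)$. That model therefore needs several light doublets.

Our results, like the mass matrices of [2], are derived at tree level. Loops generate operators of higher dimension which do not respect the form (4). Multiplying the whole potential by a constant $\lambda$ leaves (10) unchanged and multiplies the one loop scalar corrections by $\lambda$, so these can be reduced without any hierarchy among the couplings. We have not computed them, nor the gauge and fermion loops. The up quark mass is the most exposed quantity, and may require $\lambda$ to be well below unity.

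## Conclusions

We have shown that a renormalisable potential with $SU(3)$ family symmetry can impose the fermion mass hierarchy. When a sextet of Higgs doublets is split by triplet vevs and sourced along a single direction, its contribution to the light doublet is a Cauchy matrix. Comparable Higgs masses then imply widely separated fermion masses. In $SO(10)$ the same structure bounds the quark mixing angles, and the observed values are reached from the parameters (26).

The theory has more parameters than observables. What it predicts are inequalities valid across its parameter space, in place of the numerical relations of [2] which the data have since excluded. We have not shown that the observed point is statistically typical. Nor have we explained $m_b/m_t$ or the tuning that keeps one doublet light.

Several questions remain.

a) The one loop corrections to (6) should be calculated, to find how large the quartic couplings may be.

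b) Gauge coupling unification needs an intermediate scale or threshold corrections. These would shift the inputs of Section 7, but not the construction.

c) The neutrino sector sketched in Section 4 should be compared with the data.

d) The vacuum manifold contains $SU(3)$, so the global textures of [2] survive, and the anomalous $U(1)_F$ supplies an axion, as in [17]. The associated defects must be confronted with cosmological limits or removed by inflation.

## Appendix

We construct a renormalisable potential whose global minimum realises any positive definite $A_u,A_d$ differing by a multiple of the identity, any $s$, and any $c_d/c_u$.

Let $V_0$ be the sum, with positive coefficients, of the squared norms of

$$
(S-2\sigma)(S+3\sigma),\qquad\Omega^2+\rho S+\rho',\qquad\big(\hat\Omega-\tfrac12(3a+2b)\big)\zeta,\qquad\zeta^\dagger\zeta-u^2,\tag{28}
$$

$$
\xi_I^\dagger\xi_J-v^2\delta_{IJ},\qquad\xi_1\times\xi_2-v\,\xi_3^*,\qquad\xi_1^\dagger\chi,\qquad\xi_2^\dagger\chi,\qquad\chi^\dagger\chi-v'^2.\tag{29}
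$$

Here $\hat\Omega$ is the hermitian matrix representing $\Omega$ on spinors, and $\sigma,a,b$ are positive with $a\neq b$. The constants $\rho,\rho'$ are fixed by $2\sigma\rho+\rho'=a^2$ and $-3\sigma\rho+\rho'=b^2$.

We find the zeros of $V_0$ in turn.

(i) Since $S$ is traceless, the first condition gives it eigenvalues $2\sigma$ and $-3\sigma$ with multiplicities six and four.

(ii) The second makes $\Omega/a$ and $\Omega/b$ complex structures on these two eigenspaces.

(iii) The eigenvalues of $\hat\Omega$ are then $\frac12(\pm a\pm a\pm a\pm b\pm b)$. The largest is simple, and lies in the ${\bf16}$ for one sign of the Pfaffian of $\Omega$. So the last two conditions in (28) select this sign and fix $\zeta$ up to a phase, which is a gauge rotation. The zeros of (28) form one gauge orbit, with unbroken group $S(U(3)\times U(2))$.

(iv) The zeros of (29) are $\xi_{Ia}=vU_{aI}$ with $U\in SU(3)$, and $\chi=v'e^{i\theta}\xi_3/v$. They form one orbit of the family group.

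The linearised conditions also allow only symmetry directions. The first removes the diagonal blocks of $\delta S$, and the other blocks are gauge modes. With $\delta S=0$ the second gives $\{\Omega,\delta\Omega\}=0$, so $\delta\Omega$ is the gauge rotation generated by $\frac12\delta\Omega\,\Omega^{-1}$, which commutes with $S$. The remaining conditions leave only the phase of $\zeta$ and the family rotations.

The quartic part of $V_0$ is positive definite. Together with the last paragraph and compactness, this implies

$$
V_0\ge k_0\,d^2(1+d)^2
$$

for some $k_0>0$, where $d$ is the distance from the vacuum orbit in fixed mass units.

Now add the terms quadratic in $\Phi$ and $H$. Choose the family basis so that the desired $s$ lies along $\chi^*$. Because the $\xi_I$ span family space, $\Xi$ is an arbitrary hermitian matrix. The terms $\Phi^\dagger\Phi$ and $i\Phi^\dagger\Omega\Phi$ make $m_u^2$ and $m_d^2$ independent.

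Set $k'=0$ in (3), so that $J_u\propto\tilde H_d$ and $J_d\propto\tilde H_u$. The terms $H^\dagger H$, $iH^\dagger\Omega H$ and $H\!\cdot\!H+{\rm h.c.}$ give an arbitrary hermitian mass matrix for $(H_u,\tilde H_d)$. Choose it so that, after $\Phi_u$ and $\Phi_d$ are eliminated, the remaining $2\times2$ matrix is non-negative with one prescribed null vector. This leaves exactly one massless doublet and fixes $c_d/c_u$ at will. Finally, $\Phi^\dagger(S+3\sigma)\Phi+H^\dagger(S+3\sigma)H$ vanishes on the doublets, and with a large enough coefficient makes all the colour triplets heavy.

The mass matrix of $\Psi=(\Phi,H)$ is now non-negative on the vacuum orbit. It is at most quadratic in the other fields, so elsewhere it is bounded below by $-k_1d(1+d)$ for some $k_1$. Adding $\Lambda|\Psi|^4$ gives

$$
V\ \ge\ k_0d^2(1+d)^2-k_1d(1+d)|\Psi|^2+\Lambda|\Psi|^4 .
$$

If $4k_0\Lambda>k_1^2$, the right hand side is positive except at $d=0$, $\Psi=0$, where $V=0$. The required vacuum is therefore the global minimum, unique up to symmetry.

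## References

[1] J. L. Chkareuli, JETP Lett. **32** (1980) 671; Z. G. Berezhiani, Phys. Lett. **129B** (1983) 99; S. F. King and G. G. Ross, hep-ph/0307190.

[2] M. Joyce and N. Turok, *Family Symmetry, Fermion Mass Matrices and Cosmic Texture*, Princeton preprint PUP-TH-1374 (1993).

[3] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[4] C. S. Fong and E. Nardi, arXiv:1307.4412.

[5] C. S. Aulakh and C. K. Khosa, arXiv:1308.5665. For heavy doublets as carriers of a family symmetry see also E. Ma, hep-ph/0506036.

[6] H. Banks, G. Crawford, M. McCullough and D. Sutherland, arXiv:2510.03403.

[7] A. Greljo and A. Valenti, arXiv:2605.15267.

[8] G. von Gersdorff, arXiv:1705.05430.

[9] H. Banks and M. McCullough, arXiv:2612.31476.

[10] T. Penzl, Systems Control Lett. **40** (2000) 139; B. Beckermann and A. Townsend, arXiv:1609.09494.

[11] R. J. Ober, Int. J. Control **46** (1987) 643.

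[12] B. S. Balakrishna, A. L. Kagan and R. N. Mohapatra, Phys. Lett. **B205** (1988) 345; B. A. Dobrescu and P. J. Fox, JHEP **08** (2008) 100.

[13] See for example K. S. Babu, B. Bajc and Z. Tavartkiladze, Phys. Rev. **D86** (2012) 075005; S. M. Barr and H.-Y. Chen, JHEP **11** (2012) 092.

[14] L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. **84** (2000) 2572.

[15] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. **B147** (1979) 277.

[16] R. Gatto, G. Sartori and M. Tonin, Phys. Lett. **28B** (1968) 128; H. Fritzsch, Phys. Lett. **73B** (1978) 317.

[17] F. Wilczek, Phys. Rev. Lett. **49** (1982) 1549.
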